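\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[Two-parameter tenth-order like identities]{On tenth-order like identities for sixth-order mock theta functions: two free parameters and the largest possible base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\oT}{\overline{\Theta}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\allowdisplaybreaks

\begin{document}
\keywords{Appell functions, theta functions, sixth-order mock theta functions}

\begin{abstract}
An identity of Ramanujan and three identities of Mortenson evaluate combinations of sixth-order mock theta functions in $q$ and $q^9$ as single quotients of theta functions. We show that all four are specializations of Appell function identities with two free parameters. We then prove that the linear span of the four identities contains exactly ten single quotients, up to scalars. We also determine how far the base $q^9$ can be raised. The Appell function $m(x,z;q)$ is a single quotient plus Appell functions whose bases have exponent at least $k$ if and only if $k\le 9$. For $m(1,z;q)$ the exact condition is $k\le 64$. When no parameter is free, we prove a finiteness theorem.
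\end{abstract}

\maketitle

\section{Introduction}

Write $e(\beta):=e^{2\pi i\beta}$, $\omega:=e(1/3)$, and $q:=e(\tau)$, with $\tau$ in the upper half-plane $\mathbb{H}$. Our notation for products and theta functions is
\begin{gather*}
(x)_n=(x;q)_n:=\prod_{0\le i<n}(1-q^ix),\qquad \Theta(x;q):=(x)_\infty(q/x)_\infty(q)_\infty,\\
\Theta_{a,m}:=\Theta(q^a;q^m),\qquad \oT_{a,m}:=\Theta(-q^a;q^m),\qquad \Theta_m:=(q^m;q^m)_\infty,
\end{gather*}
where $a$ and $m>0$ are integers.

In six identities of the lost notebook \cite{RLN}, tenth-order mock theta functions in different powers of $q$ add up to one quotient of theta functions; see \cite{ABV} for their history. Ramanujan also recorded an identity of this kind for the sixth-order functions, which Andrews and Hickerson proved \cite{AH}. Mortenson \cite{M} found three companions. The eight functions involved are defined in Section \ref{sec:add}.

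\begin{theorem}[{\cite[Entry 7.4.2]{ABV}, \cite[Theorem 1.2]{M}}]\label{thm:old} We have
\begin{align}
L_0(q)&:=\phi(q^9)-\psi(q)-q^{-3}\psi(q^9)=\frac{\oT_{3,12}\Theta_6^2}{\oT_{1,4}\oT_{9,36}},\label{L0}\\
L_1(q)&:=q\rho(q)+q^3\rho(q^9)-2\sigma(q^9)=q\frac{\Theta_{3,6}\Theta_3^2}{\Theta_{1,2}\Theta_{9,18}},\label{L1}\\
L_2(q)&:=q\lambda(q)+q^3\lambda(q^9)-2\mu(q^9)=-\frac{\Theta_{3,6}\Theta_6^2}{\oT_{1,4}\oT_{9,36}},\label{L2}\\
L_3(q)&:=\psi_-(q)+q^{-3}\psi_-(q^9)-\phi_-(q^9)=q\frac{\oT_{3,12}\Theta_3^2}{\Theta_{1,2}\Theta_{9,18}}.\label{L3}
\end{align}
\end{theorem}

Mortenson's proof uses the Appell function
\begin{equation}\label{mdef}
m(x,z;q):=\frac{1}{\Theta(z;q)}\sum_{r\in\ZZ}\frac{(-1)^rq^{\binom r2}z^r}{1-q^{r-1}xz}
\end{equation}
and a theorem of Hickerson and Mortenson \cite[Theorem 3.5]{HM}, which writes
\begin{equation}\label{Dn}
D_n(x,z,z';q):=m(x,z;q)-\sum_{r=0}^{n-1}q^{-\binom{r+1}{2}}(-x)^rm\big({-}q^{\binom n2-nr}(-x)^n,z';q^{n^2}\big)
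\end{equation}
as a sum of $n$ theta quotients. The case $n=3$ reduces Theorem \ref{thm:old} to four theta function identities, which are verified by computer in \cite{M}. Mortenson and Urazov \cite{MU} then found families in which $D_n$ is a single quotient. These have up to two free parameters for $n=2$, and one free parameter for $n=3,4$. More recently, Aronia and Mortenson \cite{AM} applied (\ref{Dn}) to third-order identities, and Garvan and Nath \cite{GN} obtained dissections of second-, sixth-, and eighth-order functions.

Why does a single quotient appear in Theorem \ref{thm:old}? Is the list complete? Can $q^9$ be replaced by a higher power? For the first question, we let $z'$ in (\ref{Dn}) depend on $r$. Put
\begin{align}
R(u,z;q)&:=m(u^2,z/u;q)-m(q^3u^6,u^{-3};q^9)\label{Rdef}\\
&\qquad+q^{-1}u^2m(u^6,q^3u^{-3};q^9)-q^{-3}u^4m(q^{-3}u^6,u^{-3};q^9).\notag
\end{align}

\begin{theorem}\label{thm:main}
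As meromorphic functions of $u,z\in\CC^*$,
\begin{gather}
R(u,z;q)=-\frac{\Theta_1^3\,\Theta(u;q)\Theta(z^3;q^3)}{\Theta(u^3;q^3)\Theta(z;q)\Theta(uz;q)\Theta(z/u;q)},\label{main1}\\
R(u,z;q)+R(-u,z;q)=\frac{2\Theta(-u^2;q)}{\Theta_{1,2}}R(u^2,z^2;q^2),\label{main2}\\
R(u,z;q^2)-u^{-2}R(qu,z;q^2)=\frac{\Theta(qu^2;q^2)}{\oT_{1,4}}R(u,z;q).\label{main3}
\end{gather}
In particular, each left-hand side is a single quotient of theta functions.
\end{theorem}

Identities (\ref{L0}) and (\ref{L1}) are specializations of (\ref{main1}), while (\ref{L2}) and (\ref{L3}) are specializations of (\ref{main3}) and (\ref{main2}). No computer verification is needed. Further specializations complete the list within its linear span.

\begin{theorem}\label{thm:ten} We have
\begin{align}
L_4(q)&:=L_0(q)+4L_3(q)=\frac{\Theta_3^7}{\Theta_1^3\Theta_9^3},\label{L4}\\
L_5(q)&:=L_0(q)+L_3(q)=\frac{\Theta_6^{10}}{\Theta_2^3\Theta_3^3\Theta_{18}^3},\label{L5}\\
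L_6(q)&:=4L_1(q)-L_2(q)=\frac{\Theta_3^{10}}{\Theta_1^3\Theta_6^3\Theta_9^3}.\label{L6}
\end{align}
Suppose that a complex linear combination of $L_0(q^2)$, $L_1(\pm q)$, $L_2(\pm q)$, $L_3(q^2)$ is a single quotient of theta functions, or merely has no zero in $0<|q|<1$. Then it is a constant multiple of one of the ten functions
\begin{equation*}
L_0(q^2),\quad L_1(\pm q),\quad L_2(\pm q),\quad L_3(q^2),\quad L_4(q^2),\quad L_5(q^2),\quad L_6(\pm q).
\end{equation*}
\end{theorem}

\noindent We evaluate $L_0$ and $L_3$ at $q^2$ so that all four identities involve the same bases, namely $q^6$ and $q^{54}$.

For the last question we allow much more than the shape (\ref{Dn}). Write $x=e(w)$ and $z=e(v)$. A \emph{monomial} is a function $e(\beta+\alpha\tau+aw+bv)=e(\beta)q^\alpha x^az^b$ with $\beta,\alpha,a,b$ rational. A \emph{base} of exponent $l$ is a monomial $Q=e(\beta)q^l$ with $l>0$. A \emph{single quotient} is the product of a nonzero constant, a monomial, and finitely many factors $\Theta(y;Q)^{\pm1}$, where the $y$ are monomials, the $Q$ are bases, and no $\Theta(y;Q)$ is identically zero. Let $\cA_k$ be the complex span of all well-defined functions
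\begin{equation*}
y_0\,m(y_1,y_2;Q),
\end{equation*}
where $y_0,y_1,y_2$ are monomials, $y_0$ and $y_1$ are free of $z$, and $Q$ has exponent at least $k$. There is no limit on the number of terms, and they may have different bases.

\begin{theorem}\label{thm:sharp} Let $k>0$.
\begin{itemize}
\item[(i)] There is a $G\in\cA_k$ such that $m(x,z;q)-G$ is a single quotient if and only if $k\le9$.
\item[(ii)] There is a $G\in\cA_k$, free of $x$, such that $m(1,z;q)-G$ is a single quotient if and only if $k\le64$.
\end{itemize}
\end{theorem}

Thus (\ref{main1}) has no analogue for any $n\ge4$. At $x=1$, which is the setting of \cite{M}, one can reach $n=8$ and no further. For the sixth-order functions themselves, where no parameter is free, we prove finiteness (Theorem \ref{thm:finite}) but do not find the exact bound.

Section \ref{sec:add} recalls the sixth-order functions and states the identities for $n=6,8$ and the finiteness theorem. Section \ref{sec:prelim} collects known facts. In Sections \ref{sec:n3} and \ref{sec:n2} we split certain Appell functions with no theta quotient left over, and in Section \ref{sec:growth} we estimate growth near roots of unity. Sections \ref{sec:pmain} to \ref{sec:pfinite} contain the proofs of the theorems.

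\section{Mock theta functions and additional results}\label{sec:add}

The following Appell function forms are from \cite[Section 5]{HM}:
\begin{align}
\phi(q)&:=\sum_{n\ge0}\frac{(-1)^nq^{n^2}(q;q^2)_n}{(-q)_{2n}}=2m(q,-1;q^3),\label{phi}\\
\psi(q)&:=\sum_{n\ge0}\frac{(-1)^nq^{(n+1)^2}(q;q^2)_n}{(-q)_{2n+1}}=m(1,-q;q^3),\\
\rho(q)&:=\sum_{n\ge0}\frac{q^{\binom{n+1}2}(-q)_n}{(q;q^2)_{n+1}}=-q^{-1}m(1,q;q^6),\\
\sigma(q)&:=\sum_{n\ge0}\frac{q^{\binom{n+2}2}(-q)_n}{(q;q^2)_{n+1}}=-m(q^2,q;q^6).\label{sigma}
\end{align}
The other four functions are
\begin{align*}
\lambda(q)&:=\sum_{n\ge0}\frac{(-1)^nq^n(q;q^2)_n}{(-q)_n},&
\mu(q)&:={\sum_{n\ge0}}^*\frac{(-1)^n(q;q^2)_n}{(-q)_n},\\
\psi_-(q)&:=\sum_{n\ge1}\frac{q^n(-q)_{2n-2}}{(q;q^2)_n},&
\phi_-(q)&:=\sum_{n\ge1}\frac{q^n(-q)_{2n-1}}{(q;q^2)_n},
\end{align*}
where the star denotes the mean of the limits of the even and odd partial sums. They satisfy
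\begin{align}
\lambda(q)&=q^{-1}\psi(q^2)+\rho(-q),&2\mu(q)&=\phi(q^2)-2\sigma(-q),\label{rel1}\\
4\psi_-(q^2)&=q\rho(q)-q\rho(-q),&2\phi_-(q^2)&=\sigma(q)+\sigma(-q).\label{rel2}
\end{align}
For (\ref{rel1}) see \cite[Section 1]{Lo}. For (\ref{rel2}), identities of Berndt and Chan \cite{BC}, \cite[(2.1), (2.2)]{Lo} show that $\rho(q)-2q^{-1}\psi_-(q^2)$ is even and $\sigma(q)-\phi_-(q^2)$ is odd.

\begin{theorem}\label{thm:68}
Let $z_1=z_4=q^{12}$ and $z_0=z_2=z_3=z_5=-q^9$. Then
\begin{equation}\label{sextic}
m(1,z;q)-\sum_{r=0}^5(-1)^rq^{-\binom{r+1}2}m(-q^{15-6r},z_r;q^{36})
=-\frac{\Theta_1^3\oT_{1,4}\Theta(-z^3;q^3)}{\oT_{3,12}\Theta(-z;q)\Theta(z;q)^2}.
\end{equation}
Let $\zeta:=e(1/8)$. There is an explicit $\mathbb{Q}(\sqrt2)$-linear combination $G_{64}$ of functions $q^{-\binom{r+1}2}m(-q^{28-8r},y;q^{64})$, with $r\in\{0,2,4,6\}$ and $y$ a monomial in $q$, such that
\begin{equation}\label{octic}
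m(1,z;q)-G_{64}=\frac{\zeta\Theta_1^3\Theta(z/\zeta;q)\Theta(\zeta z;q)}{\Theta(\zeta;q)^2\Theta(z;q)^2}.
\end{equation}
\end{theorem}

The substitutions $(z,q)\to(-q,q^3)$ and $(z,q)\to(q,q^6)$ turn these into single-quotient identities for $\psi(q)$ and $\rho(q)$.

Call a single quotient \emph{classical} if, apart from a constant and a power of $q$, it is built from the functions $\Theta_{a,m}$ and $\oT_{a,m}$. Since $\Theta_m=\Theta_{m,3m}$, this covers the right-hand sides in Theorems \ref{thm:old} and \ref{thm:ten}.

\begin{theorem}\label{thm:finite}
Let $f$ be $\psi$, $\rho$, $\lambda$, or $\psi_-$, and let $M$ be $3$, $6$, $6$, or $3$ respectively. Only finitely many classical quotients $F$ satisfy $f-F\in\cA_{9M}$. For all sufficiently large $k$, none satisfies $f-F\in\cA_k$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We use the following standard identities, usually without comment:
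\begin{gather*}
\oT_{0,1}=2\oT_{1,4}=\frac{2\Theta_2^2}{\Theta_1},\quad \Theta_{1,2}=\frac{\Theta_1^2}{\Theta_2},\quad \oT_{1,3}=\frac{\Theta_2\Theta_3^2}{\Theta_1\Theta_6},\\
\Theta_{1,4}=\frac{\Theta_1\Theta_4}{\Theta_2},\quad \Theta_{1,6}=\frac{\Theta_1\Theta_6^2}{\Theta_2\Theta_3},\quad \oT_{1,4}=\oT_{6,16}+q\oT_{2,16},
\end{gather*}
and
\begin{subequations}
\begin{gather}
\Theta(qx;q)=\Theta(x^{-1};q)=-x^{-1}\Theta(x;q),\label{t1}\\
\Theta(x;q^2)\Theta(qx;q^2)=\oT_{1,4}\Theta(x;q),\label{t2}\\
\Theta(x;q)\Theta(-x;q)=\Theta_{1,2}\Theta(x^2;q^2),\label{t3}\\
\Theta(x;q)\Theta(\omega x;q)\Theta(\omega^2x;q)=\Theta_1^3\Theta(x^3;q^3)/\Theta_3.\label{t4}
\end{gather}
\end{subequations}

\begin{proposition}[\cite{HM,Zw}] As meromorphic functions,
\begin{subequations}
\begin{gather}
m(x,z;q)=m(x,qz;q)=m(x,x^{-1}z^{-1};q),\label{m1}\\
m(x,z;q)=x^{-1}m(x^{-1},z^{-1};q),\label{m2}\\
m(qx,z;q)=1-xm(x,z;q),\label{m3}\\
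m(x,z_1;q)-m(x,z_0;q)=\frac{z_0\Theta_1^3\Theta(z_1/z_0;q)\Theta(xz_0z_1;q)}{\Theta(z_0;q)\Theta(z_1;q)\Theta(xz_0;q)\Theta(xz_1;q)}.\label{m4}
\end{gather}
\end{subequations}
\end{proposition}

The function $m(x,z;q)$ is holomorphic unless $z$ or $xz$ lies in $q^{\ZZ}$. We write $\sim$ when two functions differ by a function holomorphic near the point in question. For $x\notin q^\ZZ$ and $j\in\ZZ$, the term $r=1$ of (\ref{mdef}) and (\ref{m1}) give
\begin{equation}\label{poles}
m(x,z;q)\sim\frac1{\Theta(x;q)(1-q^jxz)},\qquad m(x,z;q)\sim\frac1{\Theta(x;q)(1-q^j/z)},
\end{equation}
near $q^jxz=1$ and near $z=q^j$ respectively.

Put
\begin{equation*}
E(x,y;q):=m(-qx^2,y;q^4)-q^{-1}xm(-q^{-1}x^2,y;q^4),
\end{equation*}
so that $D_2(x,z,y;q)=m(x,z;q)-E(x,y;q)$.

\begin{proposition}[{\cite[Theorem 3.5, Corollary 3.7]{HM}}] We have
\begin{align}
D_2(x,z,y;q)&=\frac{y\Theta_2^3}{\Theta(xz;q)\Theta(y;q^4)\Theta(-qx^2y;q^2)}\Big[\frac{\Theta(-qx^2zy;q^2)\Theta(z^2/y;q^4)}{\Theta(z;q^2)}\label{D2}\\
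&\qquad\qquad-xz\frac{\Theta(-q^2x^2zy;q^2)\Theta(q^2z^2/y;q^4)}{\Theta(qz;q^2)}\Big],\notag\\
D_2(x,z,z^4;q)&=-\frac{\Theta_2\Theta_4\Theta(-xz^2;q)\Theta(-xz^3;q)}{x\Theta(xz;q)\Theta(z^4;q^4)\Theta(-qx^2z^4;q^2)}.\label{D2z4}
\end{align}
\end{proposition}

We prove identities by comparing functional equations and poles, in the manner of \cite{ASD,HM}.

\begin{lemma}\label{lem:zero}
If $g$ is holomorphic on $\CC^*$ and $g(qx)=Cx^ng(x)$ with $C\neq0$ and $n\ge1$, then $g=0$.
\end{lemma}
\begin{proof}
Otherwise the argument principle would give $-n$ zeros in a period annulus.
\end{proof}

\section{Technical results for $n=3$}\label{sec:n3}

\begin{proposition}\label{prop:cubic} We have $R(u,\omega;q)=0$.
\end{proposition}
\begin{proof}
Let $m_j(u):=m(q^{3j}u^6,q^{3j+3}u^{-3};q^9)$. By (\ref{m1}), $m_1(u)=m(q^3u^6,u^{-3};q^9)$. Hence $R(u,\omega;q)=g(u)-S(u)$, where
\begin{equation*}
g(u):=m(u^2,\omega/u;q),\qquad S(u):=m_1(u)-q^{-1}u^2m_0(u)+q^{-3}u^4m_{-1}(u).
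\end{equation*}
From (\ref{m1}) and (\ref{m3}) we get $m_j(qu)=m_{j+2}(u)$ and $m_{j+3}=1-q^{3j}u^6m_j$. Therefore
\begin{equation*}
S(qu)=(1-u^6m_0)-qu^2(1-q^{-3}u^6m_{-1})+qu^4m_1=1-qu^2+qu^4S(u).
\end{equation*}
Two applications of (\ref{m3}) show that $g$ satisfies the same equation. By Lemma \ref{lem:zero}, it suffices to show that $g-S$ has no poles. Poles can occur only when $u^3\in q^{3\ZZ}$, and by the functional equation we need only examine $u=\xi$ with $\xi^3=1$.

Near $u=\xi$ the function $m_0$ is holomorphic, and (\ref{poles}) gives
\begin{equation*}
S(u)\sim\frac1{1-u^3}\Big(\frac1{\Theta(q^3;q^9)}+\frac{q^{-3}\xi}{\Theta(q^{-3};q^9)}\Big)\sim\frac{1-\xi}{3\Theta_3(1-u/\xi)}.
\end{equation*}
So both $S$ and $g$ are holomorphic at $u=1$. If $\xi\ne1$, then $g(u)=m(u^2,\xi/u;q)$ by (\ref{m1}), and
\begin{equation*}
g(u)\sim\frac1{\Theta(\xi^2;q)(1-u/\xi)}=\frac1{(1-\xi^2)\Theta_3(1-u/\xi)}.
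\end{equation*}
The poles cancel because $(1-\xi)(1-\xi^2)=3$.
\end{proof}

\section{Technical results for $n=2$}\label{sec:n2}

\begin{proposition}\label{prop:quad}
Let $Y(x)$ be a set of representatives for the nine classes $y\in\CC^*/q^\ZZ$ with $xy^3\in-q^\ZZ$. For generic $x$,
\begin{gather}
2m(x,-1;q)=E(x,-q;q)+E(x,-q^{-1};q),\label{q1}\\
m(x,y;q)=E(x,y^4;q)\qquad\text{if } xy^3\in-q^\ZZ,\label{q2}\\
m(x,-x;q)+2m(x,-1;q)=\frac13\sum_{y\in Y(x)}m(x,y;q).\label{q3}
\end{gather}
\end{proposition}
\begin{proof}
From (\ref{D2}) and (\ref{t1}),
\begin{equation*}
D_2(x,-1,-q^{\pm1};q)=\pm\frac{\Theta_2^3}{\Theta(-x;q)\Theta(x^2;q^2)}\Big[\frac{\Theta(-x^2;q^2)}{\oT_{0,2}}+x\frac{\Theta(-qx^2;q^2)}{\oT_{1,2}}\Big].
\end{equation*}
Adding the two cases gives (\ref{q1}). Identity (\ref{q2}) is immediate from (\ref{D2z4}).

Let $g(x)$ be the left-hand side of (\ref{q3}) minus the right-hand side. It is single-valued and meromorphic on $\CC^*$, and $g(qx)=-xg(x)$ by (\ref{m1}) and (\ref{m3}). A pole $x_0$ must satisfy $x_0\in-q^\ZZ$ or $x_0^2\in-q^\ZZ$. In either case exactly one term of the sum over $y$ is singular. Put $x=x_0e^s$, so that $y$ is proportional to $e^{-s/3}$. By (\ref{poles}), the residue of $\Theta(x_0;q)g$ at $s=0$ is $1-2-\frac13(-3)=0$ in the first case, and $-\frac12-\frac13(-\frac32)=0$ in the second. Lemma \ref{lem:zero} gives $g=0$.
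\end{proof}

\section{Technical results near roots of unity}\label{sec:growth}

Write $|q|=e^{-t}$ and let $t\to0^+$. For a monomial $y$ in $q$ and a base $Q$, define $\Theta^*(y;Q)$ to be $\Theta(y;Q)$ if $y\notin Q^\ZZ$, and $(Q;Q)_\infty^3$ otherwise. Let $\mathcal{P}$ be the ring of series $\sum_{n\ge n_0}c_nq^{n/N}$, for any $N$, whose coefficients lie in one cyclotomic field and, together with their conjugates, grow at most polynomially. Let $\cB_k$ be the complex span of the series $p/\Theta^*(y;Q)$ with $p\in\mathcal{P}$ and $Q$ of exponent at least $k$.

The space $\cB_k$ is stable under multiplication by monomials in $q$, under $\tau\to\tau+1$, and under automorphisms of $\CC$ acting on coefficients.

\begin{lemma}\label{lem:B}\leavevmode
\begin{itemize}
\item[(a)] If $g\in\cB_k$, then $\limsup t\log|g|\le\pi^2/(2k)$, uniformly in $\operatorname{Re}\tau$.
\item[(b)] Let $G\in\cA_k$, let $y$ be a monomial in $q,x$, and let $x_0$ be a monomial in $q$. Put $z=ye^{s'}$ and $x=x_0e^s$, and expand $G$ as a Laurent series first in $s'$ and then in $s$. Every coefficient lies in $\cB_k$.
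\end{itemize}
\end{lemma}
\begin{proof}
(a) If $Q$ has exponent $l$, the product formula gives $|\Theta^*(y;Q)|\gg t^C(e^{-lt};e^{-lt})_\infty^3$ for some $C$. Moreover $t\log(e^{-lt};e^{-lt})_\infty\to-\pi^2/(6l)$, and each element of $\mathcal{P}$ is bounded by a power of $1/t$.

(b) Consider a term $y_0m(y_1,y_2;Q)$. After the substitution, $y_2=be^{\ell}$ and $y_1y_2=b'e^{\ell'}$, where $b,b'$ are monomials in $q$ and $\ell,\ell'$ are rational linear forms in $s,s'$. In the product for $\Theta(be^\ell;Q)$, remove the factor that vanishes at $\ell=0$, if there is one. What remains has value at $\ell=0$ equal to a monomial times $\Theta^*(b;Q)$, and its logarithmic derivatives there are Lambert series in $\mathcal{P}$. In the bilateral sum in (\ref{mdef}), at most one term has denominator $1-e^{\ell'}$. Expanding geometric series shows that the rest of the sum has Taylor coefficients in $\mathcal{P}$. Thus $\Theta^*(b;Q)y_0m(y_1,y_2;Q)$ is an element of $\mathcal{P}[[s,s']]$ divided by at most two nonzero rational linear forms. The claim follows.
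\end{proof}

Let $\|\gamma\|$ be the distance from $\gamma$ to $\ZZ$. If $y=e(\beta)q^\alpha$ and $\tau=h/c+it/(2\pi)$ with $(h,c)=1$, the transformation laws of Jacobi's theta function and Dedekind's eta function give the standard limit
\begin{equation}\label{asym}
t\log|\Theta^*(y;q)|\longrightarrow-\frac{2\pi^2}{c^2}\Big(\frac12-\|c\beta+h\alpha\|\Big)^2.
\end{equation}

\begin{lemma}\label{lem:nine}
If $k>9$ and $y$ is a monomial in $q$, then $1/\Theta^*(y;q)\notin\cB_k$.
\end{lemma}
\begin{proof}
Suppose otherwise, and write $y=e(\beta)q^\alpha$. Since $\pi^2/(2k)<\pi^2/18$, Lemma \ref{lem:B}(a) and (\ref{asym}) with $c=1$ give $\|\beta+h\alpha\|>1/3$ for every $h\in\ZZ$. In particular $|1+e(\beta)|<1$. The same holds for every conjugate of $e(\beta)$, because $\cB_k$ is stable under automorphisms. The algebraic integer $1+e(\beta)$ is therefore zero. Then $\|h\alpha\|<1/6$ for all $h$, so $\alpha\in\ZZ$. Now (\ref{asym}) at $h/c=1/2$ gives $t\log|1/\Theta^*(y;q)|\to\pi^2/8$, contradicting Lemma \ref{lem:B}(a).
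\end{proof}

\begin{lemma}\label{lem:diff}
Let $y=e(\beta)q^\alpha$ and $y'=e(\beta')q^{\alpha'}$ be monomials such that none of $y,y',yy',y/y'$ lies in $q^\ZZ$. For $\tau=h/c+it/(2\pi)$ with $(h,c)=1$,
\begin{equation*}
t\log|m(1,y;q)-m(1,y';q)|\longrightarrow\frac{4\pi^2}{c^2}\Big(\frac18-\min\big(\|c\beta+h\alpha\|,\|c\beta'+h\alpha'\|\big)\Big).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\gamma\ge\gamma'$ be the two distances. By (\ref{m4}) and (\ref{asym}), the limit is $2\pi^2/c^2$ times
\begin{equation*}
2(\tfrac12-\gamma)^2+2(\tfrac12-\gamma')^2-(\tfrac12-\gamma+\gamma')^2-(\tfrac12-\gamma-\gamma')^2-\tfrac14=\tfrac14-2\gamma'.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pmain}

Proposition \ref{prop:cubic} says that
\begin{equation}\label{Rdiff}
R(u,z;q)=m(u^2,z/u;q)-m(u^2,\omega/u;q).
\end{equation}
Properties (\ref{m4}) and (\ref{t1}) turn this into
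\begin{equation*}
R(u,z;q)=-\frac{\Theta_1^3\Theta(\omega z;q)\Theta(\omega^2z;q)}{\Theta(\omega u;q)\Theta(\omega^2u;q)\Theta(uz;q)\Theta(z/u;q)},
\end{equation*}
and (\ref{main1}) follows from (\ref{t4}).

Now fix a generic $u$. By (\ref{m1}), $R(u,z;q)$ is invariant under $z\to qz$ and $z\to1/z$. By (\ref{Rdiff}) and (\ref{m3}), the left-hand sides of (\ref{main2}) and (\ref{main3}) equal
\begin{equation*}
m(u^2,z/u;q)+m(u^2,-z/u;q)\quad\text{and}\quad m(u^2,z/u;q^2)+m(u^2,qz/u;q^2),
\end{equation*}
up to terms free of $z$. Hence both sides of each identity are invariant under $z\to qz$ and $z\to1/z$, and both sides of (\ref{main2}) are even in $z$. All poles are simple and lie in the orbit of $z=u$ under these symmetries. By (\ref{poles}), the coefficients of $(1-u/z)^{-1}$ on the two sides are
\begin{equation*}
\frac1{\Theta(u^2;q)}\ \text{ and }\ \frac{\Theta(-u^2;q)}{\Theta_{1,2}\Theta(u^4;q^2)}\quad\text{in (\ref{main2})},
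\end{equation*}
and
\begin{equation*}
\frac1{\Theta(u^2;q^2)}\ \text{ and }\ \frac{\Theta(qu^2;q^2)}{\oT_{1,4}\Theta(u^2;q)}\quad\text{in (\ref{main3})}.
\end{equation*}
They agree by (\ref{t3}) and (\ref{t2}). In each identity the difference of the two sides is thus an elliptic function without poles. It vanishes at $z=\omega$, so it is zero. \qed

\section{Proofs of identities (\ref{L0})--(\ref{L3}) and (\ref{L4})--(\ref{L6})}

Let $T(u;q):=R(u,q;q^3)=R(u,q^2;q^3)$. Theorem \ref{thm:main} becomes
\begin{gather}
T(u;q)=-\frac{\Theta_3^4\Theta(u;q^3)}{\Theta_1\Theta(u^3;q^9)\Theta(qu;q^3)\Theta(q/u;q^3)},\label{T1}\\
T(u;q)+T(-u;q)=\frac{2\Theta(-u^2;q^3)}{\Theta_{3,6}}T(u^2;q^2),\label{T2}\\
T(u;q^2)-u^{-2}T(q^3u;q^2)=\frac{\Theta(q^3u^2;q^6)}{\oT_{3,12}}T(u;q).\label{T3}
\end{gather}
From (\ref{Rdef}), (\ref{m2}), (\ref{m3}), and (\ref{phi})--(\ref{sigma}), we obtain
\begin{align*}
T(-1;q)&=m(1,-q;q^3)-2m(q^9,-1;q^{27})+q^{-3}m(1,-q^9;q^{27})=-L_0(q),\\
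T(q^3;q^2)&=m(q^6,q^{-1};q^6)-m(q^{36},q^{-9};q^{54})\\
&\qquad+m(q^{18},q^9;q^{54})-q^{-6}m(1,q^{-9};q^{54})\\
&=\big(1+q\rho(q)\big)-\big(1+\sigma(q^9)\big)-\sigma(q^9)+q^3\rho(q^9)=L_1(q).
\end{align*}
Now (\ref{T1}) gives
\begin{equation}\label{etaforms}
L_0(q)=\frac{\Theta_1\Theta_6^4\Theta_9}{\Theta_2^2\Theta_3\Theta_{18}^2},\qquad L_1(q)=q\frac{\Theta_2\Theta_3^4\Theta_{18}}{\Theta_1^2\Theta_6\Theta_9^2},
\end{equation}
which are (\ref{L0}) and (\ref{L1}). Relations (\ref{rel1}) and (\ref{rel2}) give
\begin{equation}\label{Lrel}
L_2(q)=-L_0(q^2)-L_1(-q),\qquad 4L_3(q^2)=L_1(q)+L_1(-q).
\end{equation}
Put $\kappa:=\oT_{3,12}/\Theta_{3,6}=\Theta_6^3/\Theta_3^3$. Take $u=-1$ in (\ref{T3}), and $(u,q)\to(q^3,q^2)$ in (\ref{T2}). With (\ref{Lrel}) this yields
\begin{equation}\label{kappa}
L_2(q)=-L_0(q)/\kappa,\qquad L_3(q)=\kappa L_1(q),
\end{equation}
which are (\ref{L2}) and (\ref{L3}).

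Finally let $u\to1$. By (\ref{T1}), $T(1;q)=-K(q)/3$, where $K(q):=\Theta_3^7/(\Theta_1^3\Theta_9^3)$. So (\ref{T2}) and (\ref{T3}) become
\begin{equation}\label{K}
K(q)+3L_0(q)=4\kappa K(q^2),\qquad K(q^2)+3L_1(q)=K(q)/\kappa.
\end{equation}
Eliminating $K(q)$ and using (\ref{kappa}) gives $K(q^2)=L_1(q)-L_2(q)$. By (\ref{Lrel}) this equals $L_4(q^2)$, which proves (\ref{L4}). Substituting back, the two equations (\ref{K}) read $L_5(q)=\kappa K(q^2)$ and $L_6(q)=K(q)/\kappa$. These are (\ref{L5}) and (\ref{L6}). \qed

\section{Proof of Theorem \ref{thm:ten}}

It remains to show that the list is complete. Put $X:=L_0(q^2)$, $Y:=L_1(q)$, $Z:=L_1(-q)$. By (\ref{Lrel}), these span the space in question, and the ten functions are constant multiples of
\begin{equation}\label{lines}
\begin{gathered}
X,\quad Y,\quad Z,\quad X+Y,\quad Y+Z,\quad Z+X,\quad X+Y+Z,\\
4X+Y+Z,\quad X+4Y+Z,\quad X+Y+4Z.
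\end{gathered}
\end{equation}
For odd $d$, the substitution $q\to-q$ takes $\Theta_d$ to $\Theta_{2d}^3/(\Theta_d\Theta_{4d})$. From (\ref{etaforms}) and (\ref{kappa}) we then find
\begin{equation}\label{XYZ}
L_2(q)L_2(-q)L_3(q^2)=q^2\frac{\Theta_6^9}{\Theta_2^3\Theta_{18}^3}=-XYZ.
\end{equation}
Hence $(X:Y:Z)$ lies on the plane cubic
\begin{equation*}
\mathcal{C}:\quad(X+Y)(Y+Z)(Z+X)+4XYZ=0.
\end{equation*}
Its equation can also be written $(X+Y+Z)(XY+YZ+ZX)+3XYZ=0$.

Let $\Sigma$ be the set of points of $\mathcal{C}$ with $XYZ=0$. It consists of the six points obtained from $(1:0:0)$ and $(0:1:-1)$ by permuting coordinates. These two points are smooth, with tangents $Y+Z=0$ and $4X+Y+Z=0$. The lines through at least two points of $\Sigma$ are given by the first seven forms in (\ref{lines}), and none of them is contained in $\mathcal{C}$. A line contained in $\mathcal{C}$ would meet each coordinate line in $\Sigma$, and so would contain two points of $\Sigma$. Therefore $\mathcal{C}$ is irreducible.

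Each of $q^{-3/4}X$, $q^{-3/4}Y$, $q^{-3/4}Z$ is, up to sign, an eta quotient of weight $1/2$. So $\tau\mapsto(X:Y:Z)$ extends to a nonconstant holomorphic map from a compact modular curve to $\mathcal{C}$, and this map is onto. By (\ref{XYZ}) and (\ref{L4}),
\begin{equation*}
-\frac{XYZ}{(X+Y+Z)^3}=\Big(\frac{\eta(2\tau)\eta(18\tau)}{\eta(6\tau)^2}\Big)^6,\qquad\eta(\tau):=q^{1/24}\Theta_1.
\end{equation*}
At a cusp with denominator $c$, the order of this function is a positive multiple of $1+(c,9)^2/9-2(c,3)^2/3$. This number is $4/9$, $-4$, or $4$, and never zero. So every cusp maps to a point with $XYZ=0$ or $X+Y+Z=0$, that is, into $\Sigma$. Consequently every point of $\mathcal{C}\setminus\Sigma$ is attained in $\mathbb{H}$.

A linear form in $X,Y,Z$ with no zero in $\mathbb{H}$ therefore defines a line that meets $\mathcal{C}$ only in $\Sigma$. Such a line contains two points of $\Sigma$ or is tangent at one of them. In both cases it appears in (\ref{lines}). \qed

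\section{Proof of Theorem \ref{thm:68}}

We prove (\ref{sextic}). Proposition \ref{prop:cubic} at $u=-1$, followed by (\ref{q1}) and (\ref{q2}), gives
\begin{align*}
m(1,-\omega;q)&=2m(q^3,-1;q^9)-q^{-1}m(1,-q^3;q^9)\\
&=E(q^3,-q^9;q^9)+E(q^3,-q^{-9};q^9)-q^{-1}E(1,q^{12};q^9).
\end{align*}
The first summand gives the terms $r=0,3$ of the sum in (\ref{sextic}). The second gives $r=5,2$ after (\ref{m2}), and the third gives $r=1,4$. By (\ref{Rdiff}), the left-hand side of (\ref{sextic}) is $R(-1,-z;q)$, and we apply (\ref{main1}).

We prove (\ref{octic}). By (\ref{m4}), we must show that $G_{64}:=m(1,\zeta;q)$ has the stated form. Use (\ref{D2z4}) with $(x,z)=(1,\zeta)$. Since $-\zeta^3=\zeta^{-1}$ and $\Theta(-i;q)=(1+i)\Theta_1\Theta_4/\Theta_2$, we get
\begin{equation*}
m(1,\zeta;q)=2m(-q,-1;q^4)+\frac{W\oT_{1,4}}{\sqrt2},\qquad W:=\frac{\Theta_4^3}{\Theta_2\Theta_8^2}.
\end{equation*}
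Put $Q:=q^{16}$ and
\begin{equation*}
a_\pm:=m(-q^6,-q^{\pm4};Q),\qquad b_\pm:=q^{-3}m(-q^{-2},-q^{\pm4};Q).
\end{equation*}
By (\ref{q1}), $2m(-q,-1;q^4)=a_++a_-+b_++b_-$. Since
\begin{equation*}
\frac{\Theta_{16}^3\Theta_{8,16}}{\oT_{4,16}^2\Theta_{2,16}\Theta_{6,16}}=W,
\end{equation*}
property (\ref{m4}) gives $a_--a_+=W\oT_{6,16}$ and $b_+-b_-=qW\oT_{2,16}$. The sum of these two differences is $W\oT_{1,4}$. Hence
\begin{equation}\label{G64}
m(1,\zeta;q)=\Big(1+\frac1{\sqrt2}\Big)(a_-+b_+)+\Big(1-\frac1{\sqrt2}\Big)(a_++b_-).
\end{equation}

Let $x$ be $-q^6$ or $-q^{-2}$. Then $x^2\in q^{-4}Q^\ZZ$ and $x^8\in Q^\ZZ$. Property (\ref{m1}) and Proposition \ref{prop:quad}, with $Q$ in place of $q$, give
\begin{align*}
m(x,-q^{-4};Q)&=m(x,-x^{-3};Q)=E(x,x^{-12};Q),\\
m(x,-q^{4};Q)&=m(x,-x;Q)\\
&=\frac13\sum_{y\in Y(x)}E(x,y^4;Q)-E(x,-Q;Q)-E(x,-Q^{-1};Q).
\end{align*}
No denominator vanishes in these specializations. Indeed, $\pm x,\pm x^2\notin Q^\ZZ$. If $xy^3\in-Q^\ZZ$, then $y^3\in q^{2+4\ZZ}$, so $y^4\notin Q^\ZZ$, and the cubes of $xy$ and $-x^2y^4$ lie in $-q^\ZZ$. Substituting the last display into (\ref{G64}) gives the required expression for $G_{64}$. \qed

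\section{Proof of Theorem \ref{thm:sharp}}

Existence follows from (\ref{main1}) with $(u,z)\to(x^{1/2},x^{1/2}z)$, and from (\ref{octic}).

For the upper bounds, let $F$ be the single quotient in (i) or (ii). By (\ref{m1}), $F$ is an elliptic function of $v$, with periods $N$ and $N\tau$ for some positive integer $N$. The zeros of its theta factors that involve $z$ lie on hyperplanes $v=\beta+\alpha\tau+aw$ with rational coefficients. For generic $(\tau,w)$, distinct hyperplanes give distinct values of $v$. An elliptic function with a pole has a zero. Thus:
\begin{equation}\label{principle}
\begin{gathered}
\text{if $F$ has a pole along $z=1$, then $F$ vanishes along $z=y$}\\
\text{for some monomial $y$ free of $z$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of the bound in \textup{(i)}]
Suppose that $k>9$. Let $y$ be a monomial in $q,x$, and put $z=ye^{s'}$.

If $y$ or $xy$ lies identically in $q^\ZZ$, then by (\ref{poles}) the coefficient of $1/s'$ in $m(x,z;q)$ is $\pm1/\Theta(x;q)$. Its value at $x=-1$ is not in $\cB_k$, by Lemma \ref{lem:nine}. By Lemma \ref{lem:B}(b), $G$ cannot cancel it, so $F$ has a pole along $z=y$. This applies in particular to $y=1$.

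Otherwise the coefficient of $(s')^0$ in $m(x,z;q)$ is $m(x,y;q)$. By (\ref{m1}) we can write it as $m(x,\tilde y;q)$, where $\tilde y$ is $y$ or $(xy)^{-1}$ and $x\tilde y$ depends on $x$. Choose a monomial $x_0$ in $q$ at which $x\tilde y=1$, and put $x=x_0e^s$. In the sum (\ref{mdef}) only the term $r=1$ has a pole at $s=0$. The leading Laurent coefficient of $m(x,\tilde y;q)$ is therefore a nonzero constant times a monomial times $1/\Theta^*(x_0^{-1};q)$. Again this is not in $\cB_k$, so $F$ does not vanish along $z=y$.

The two cases together contradict (\ref{principle}).
\end{proof}

\begin{proof}[Proof of the bound in \textup{(ii)}]
Suppose that $k>64$. At each point $z\in q^\ZZ$, the function $m(1,z;q)$ has a double pole with leading coefficient $-1/\Theta_1^3$ in $s'$. By Lemmas \ref{lem:B}(b) and \ref{lem:nine}, $F$ has a pole there. By (\ref{principle}), $F$ vanishes at some $y=e(\beta)q^\alpha\notin q^\ZZ$. Lemma \ref{lem:B}(b) gives
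\begin{equation*}
m(1,y;q)\in\cB_k.
\end{equation*}
Let $N\ge2$ now be the least common denominator of $\alpha$ and $\beta$. For a suitable integer $h$, the root of unity $e(\beta+h\alpha)$ has order $N$. After applying $\tau\to\tau+h$, an automorphism of $\CC$, and (\ref{m1}), we may assume that
\begin{equation*}
y=e(1/N)q^{a/N},\qquad 0\le a<N.
\end{equation*}

If $y=\zeta$, then conjugation gives $m(1,\zeta;q)-m(1,\zeta^3;q)\in\cB_k$. At $h/c=1/8$ the limit in Lemma \ref{lem:diff} is $\pi^2/128>\pi^2/(2k)$, contradicting Lemma \ref{lem:B}(a).

If $y\ne\zeta$, then Lemma \ref{lem:diff} applies to $m(1,y;q)-m(1,\zeta;q)$. This difference lies in $\cB_{64}$ by Theorem \ref{thm:68}, so each of its limits is at most $\pi^2/128$. Taking $h/c=0/1$ gives $1/8-1/N\le1/512$, whence $N\le8$. If $a\neq0$, take $h/c=-1/a$. If $a=0$, then $N\le7$, and we take $h/c=1/N$. In both cases $c\le7$ and $(c+ha)/N\in\ZZ$. The limit is then $\pi^2/(2c^2)\ge\pi^2/98$, a contradiction.
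\end{proof}

The choice of $\zeta$ was suggested by the mock modular forms of Mathieu moonshine and the multiplicative relations of Cheng, Duncan, and Harvey \cite{CDH}. Those results are not used in the proof.

\section{Proof of Theorem \ref{thm:finite}}\label{sec:pfinite}

For $f=\psi,\rho,\lambda,\psi_-$ respectively, put
\begin{equation*}
F_0:=-L_0,\ \ q^{-1}L_1,\ \ q^{-1}L_2,\ \ L_3,\qquad\epsilon:=-1,\ 1,\ -1,\ 1.
\end{equation*}
By Theorem \ref{thm:old} and (\ref{phi})--(\ref{rel2}), $f-F_0\in\cA_{9M}$. Suppose that $F$ is classical and $f-F\in\cA_{9M}$. Then $F-F_0\in\cB_{27}$, so
\begin{equation}\label{close}
|F-F_0|\le\exp\big((\pi^2/54+o(1))/t\big).
\end{equation}
On the other hand, (\ref{etaforms}) and (\ref{kappa}) show that $t\log|F_0(\epsilon e^{-t})|$ tends to $\pi^2/24$, $\pi^2/12$, $\pi^2/12$, $\pi^2/6$ respectively. Here $-q$ means $e(\tau+\frac12)$. Since $\frac1{24}-\frac1{54}>\frac1{50}$, the ratio $U(q):=F(\epsilon q)/F_0(\epsilon q)$ satisfies
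\begin{equation}\label{gap}
U(e^{-t})=1+O\big(e^{-\pi^2/(50t)}\big).
\end{equation}

We first bound the level of $U$. Write $U=Cq^\nu\prod_{n\ge1}(1-q^n)^{a_n}$, where $(a_n)_{n\in\ZZ}$ is an even sequence of integers with some period $N$. For $\beta\in\frac1N\ZZ$ put
\begin{equation*}
\hat a(\beta):=\frac1N\sum_{n=0}^{N-1}a_ne(-n\beta),\qquad\nu_a:=\frac N4\sum_{n=0}^{N-1}a_n\Big(\frac{n^2}{N^2}-\frac nN+\frac16\Big).
\end{equation*}
For $q=e^{-t}$ and a constant $C_a$, we have
\begin{equation*}
\log\Big(q^{\nu_a}\prod_{n\ge1}(1-q^n)^{a_n}\Big)=-\frac{\pi^2\hat a(0)}{6t}-\frac{a_0}2\log t+C_a-\sum_{\beta>0}\sum_{j\ge1}\frac{\hat a(\beta)}{\beta}e^{-4\pi^2j\beta/t}.
\end{equation*}
Indeed, both sides are linear in $(a_n)$, and for the products $\Theta_N$ and $\Theta_{b,N}/\Theta_N$ with $0<b<N$ this is the classical transformation under $\tau\to-1/\tau$. Comparison with (\ref{gap}) shows that $a_0=0$, that $\nu=\nu_a$, and that $\hat a(\beta)=0$ for $0\le\beta<1/200$. If $\beta$ has exact denominator $d$, then $\hat a(\beta)$ is a Galois conjugate of $\hat a(1/d)$. So $\hat a(\beta)=0$ whenever $d>200$, and $(a_n)$ has period $N_0:=\operatorname{lcm}(1,\dots,200)$.

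Thus $U$ is a constant times a generalized eta quotient of weight zero and level $N_0$. For some $D$ depending only on $N_0$, the power $U^D$ is a modular function for $\Gamma_1(N_0)$ with no zeros or poles in $\mathbb{H}$; see \cite{Rob}. By (\ref{close}) and the product form of $F_0$, there is a constant $B$ independent of $F$ with $\limsup t\log|U|\le B$ at every root of unity. This bounds the order of the pole of $U^D$ at each cusp. Its divisor has degree zero, so only finitely many divisors are possible. The divisor determines $U$ up to a constant, and (\ref{gap}) determines the constant. This proves the first assertion.

For the second assertion we use the following theorem of Griffin, Ono, and Rolen \cite[Theorem 1.1]{GOR}. Let $g^+$ be the holomorphic part of a harmonic weak Maass form of weight $1/2$ on some $\Gamma_1(N)$, whose nonholomorphic part is nonzero. Let $g$ be a weakly holomorphic modular form of weight $1/2$ on some $\Gamma_1(N')$. Then $g^+-g$ has exponential singularities at infinitely many roots of unity.

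Put $\delta:=-3/8$ if $M=3$ and $\delta:=1/4$ if $M=6$. By Section \ref{sec:add}, $q^\delta f$ is a combination of functions $q^{-M/8}m(1,y;q^M)$ whose coefficients sum to $1$, $-1$, $2$, $-1/2$ respectively. By Zwegers \cite[Chapter 1]{Zw}, each of these functions is completed to a harmonic weak Maass form of weight $1/2$ by the same nonzero nonholomorphic term. Also $q^\delta F_0$ is, up to sign, an eta quotient of weight $1/2$. The description of $U$ above then shows that $q^\delta F$ is weakly holomorphic of weight $1/2$ on a congruence subgroup. After replacing $q$ by a suitable power, the quoted theorem applies. So $\limsup t\log|f-F|>0$ at some root of unity, and Lemma \ref{lem:B} shows that $f-F\notin\cA_k$ for large $k$. There are only finitely many $F$ to consider, so one bound on $k$ serves for all of them. \qed

\begin{thebibliography}{99}

\bibitem{ABV} G. E. Andrews, B. C. Berndt, \emph{Ramanujan's Lost Notebook, Part V}, Springer, 2018.

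\bibitem{AH} G. E. Andrews, D. R. Hickerson, \emph{Ramanujan's ``lost'' notebook. VII. The sixth order mock theta functions}, Adv. Math. \textbf{89} (1991), 60--105.

\bibitem{AM} M. Aronia, E. T. Mortenson, \emph{Appell function proofs of recent and old mock theta function identities}, arXiv:2605.05186.

\bibitem{ASD} A. O. L. Atkin, H. P. F. Swinnerton-Dyer, \emph{Some properties of partitions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 84--106.

\bibitem{BC} B. C. Berndt, S. H. Chan, \emph{Sixth order mock theta functions}, Adv. Math. \textbf{216} (2007), 771--786.

\bibitem{CDH} M. C. N. Cheng, J. F. R. Duncan, J. A. Harvey, \emph{Umbral moonshine and the Niemeier lattices}, Res. Math. Sci. \textbf{1} (2014), Art. 3.

\bibitem{GN} F. Garvan, H. Nath, \emph{2- and 3-dissections of second-, sixth-, and eighth-order mock theta functions}, arXiv:2603.24646.

\bibitem{GOR} M. Griffin, K. Ono, L. Rolen, \emph{Ramanujan's mock theta functions}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 5765--5768.

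\bibitem{HM} D. R. Hickerson, E. T. Mortenson, \emph{Hecke-type double sums, Appell--Lerch sums, and mock theta functions, I}, Proc. London Math. Soc. (3) \textbf{109} (2014), 382--422.

\bibitem{Lo} J. Lovejoy, \emph{On identities involving the sixth order mock theta functions}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2547--2552.

\bibitem{M} E. T. Mortenson, \emph{On Ramanujan's lost notebook and new tenth-order like identities for second-, sixth-, and eighth-order mock theta functions}, arXiv:2209.13472.

\bibitem{MU} E. T. Mortenson, D. Urazov, \emph{Splitting Appell functions in terms of single quotients of theta functions}, arXiv:2305.08472.

\bibitem{RLN} S. Ramanujan, \emph{The Lost Notebook and Other Unpublished Papers}, Narosa, New Delhi, 1988.

\bibitem{Rob} S. Robins, \emph{Generalized Dedekind $\eta$-products}, Contemp. Math. \textbf{166} (1994), 119--128.

\bibitem{Zw} S. P. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

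\end{thebibliography}
\end{document}
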